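# Sharp spectral conditions for the moments of the number of zeros of a stationary Gaussian process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number $N$ of zeros of a stationary Gaussian process in an interval has finite variance exactly when the spectral measure satisfies Geman's integrability condition. We determine what replaces this condition for every real order $p>2$. We find the weakest integrability condition that implies $\mathbb EN^p<\infty$, including its logarithmic factor. We also prove a necessary condition that holds for every process and is sufficient under a monotonicity hypothesis. In particular, $k\ge2$ derivatives guarantee exactly $2k^2+k-1$ moments, and no integrability condition characterises a moment of order $p>2$.

## 1. The problem and the results

Let $X$ be a centred stationary Gaussian process on $\mathbb R$ with continuous paths and covariance $\Gamma(t)=\int e^{i\lambda t}d\mu(\lambda)$, where $\mu\neq0$ is finite and symmetric. Let $N$ be the number of zeros of $X$ in $[0,1]$. By stationarity and Minkowski's inequality, the finiteness of $\mathbb EN^p$ does not depend on the interval.

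### Previous results

Itô and Ylvisaker proved that $\mathbb EN<\infty$ if and only if $\int\lambda^2d\mu<\infty$ (see [K]). Cramér–Leadbetter and Geman [G] proved that $\mathbb EN^2<\infty$ if and only if $(\Gamma''(t)-\Gamma''(0))/t$ is integrable at $0$, that is,
$$\int\lambda^2\log(e+|\lambda|)\,d\mu<\infty .$$
Armentano, Azaïs, Dalmao, León and Mordecki [A] write that finiteness of moments "remains an open problem, excepting the stationary Gaussian case limited to the first two moments". For higher moments the following is known.

* Belyaev and Cuzick [C1] showed that the $k$th moment is finite exactly when a $k$-fold integral of conditional variances converges. Kratz [K, §2.1.3] explains the difficulty of extracting explicit necessary conditions from this.
* Cuzick [C2] gave examples with finite variance and infinite third moment. For a spectral density behaving like $\lambda^{-3}(\log\lambda)^{-\alpha}$, he proved that $\alpha>3k/2-1$ suffices for the $k$th moment.
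* Mirošin [Mi] obtained necessary and sufficient conditions under a local nondeterminism hypothesis. Further criteria for integer moments appear in [Mi, Ma].
* For nondegenerate processes with $C^k$ paths, the moments are finite up to order $k$ (see [GS]) and up to order $k(k+1)/2-2$ [A]. The latter bound improves [NW], and its optimality was left open in [A].

### New results

Put $p_m=1+m(m-1)/2$, so that $p_2,p_3,p_4,\ldots=2,4,7,\ldots$. Given $p\ge2$, choose $m$ with $p_m\le p<p_{m+1}$, and set
$$q=m+\frac{p-p_m}{m},\qquad s=\frac pq,\qquad \theta=\begin{cases}1/m,&p=p_m,\\0,&p>p_m,\end{cases}$$
$$W_p(\lambda)=|\lambda|^{2s}\log^{2\theta}(e+|\lambda|).$$
The exponent $s$ increases strictly with $p$, and $s>1$ for $p>2$. The weight $W_2$ is Geman's. For large $\lambda$ the next weights are:

| $p$ | 3 | 4 | 5 | 7 | 9 | 20 |
|---|---|---|---|---|---|---|
| $W_p$ | $\lambda^{12/5}$ | $\lambda^{8/3}\log^{2/3}\lambda$ | $\lambda^3$ | $\lambda^{7/2}\log^{1/2}\lambda$ | $\lambda^4$ | $\lambda^6$ |

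A *weight* is an even, nonnegative, locally bounded Borel function.

**Theorem 1 (the optimal sufficient condition).** Let $p>2$.

(a) If $\int W_p\,d\mu<\infty$, then $\mathbb EN^p<\infty$.

(b) If $w$ is a weight with $\liminf_{\lambda\to\infty}w(\lambda)/W_p(\lambda)=0$, then some process has $\int w\,d\mu<\infty$ and $\mathbb EN^p=\infty$.

**Theorem 2 (a sharp necessary condition).** Let $p\ge2$, and consider the condition
$$\int\lambda^2\log^{p-1}(e+|\lambda|)\,d\mu<\infty.\tag{$G_p$}$$

(a) For every process, $\mathbb EN^p<\infty$ implies $(G_p)$.

(b) Suppose that on some half-line $[\lambda_0,\infty)$ the measure $\mu$ has a density $f$ with $\lambda^3f(\lambda)$ nonincreasing. Then $(G_p)$ implies $\mathbb EN^p<\infty$.

**Corollary 3.**

(i) If $k\ge2$ is an integer and $\int\lambda^{2k}d\mu<\infty$, then $\mathbb EN^p<\infty$ for $p=2k^2+k-1$. For each larger $p$, some process with $C^k$ paths has $\mathbb EN^p=\infty$.

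(ii) If $f(\lambda)=\lambda^{-3}(\log\lambda)^{-\alpha}$ for large $\lambda$, and $p\ge2$, then $\mathbb EN^p<\infty$ if and only if $\alpha>p$.

(iii) For $p>2$, there is no weight $w$ for which $\mathbb EN^p<\infty$ is equivalent to $\int w\,d\mu<\infty$.

*Proof.* (i) For $p=2k^2+k-1$ we have $m=2k$, $s=k$ and $\theta=0$. For larger $p$, apply Theorem 1(b) to $w=|\lambda|^{2k+\epsilon}$ with $\epsilon>0$ small. The paths are then $C^k$ by Kolmogorov's criterion.

(ii) This is a case of Theorem 2.

(iii) Theorem 1(b) would force $w\ge cW_p$ near infinity. Since $s>1$, the process in (ii) with $\alpha=p+1$ gives a contradiction. ∎

For $C^2$, $C^3$ and $C^4$ processes, the guaranteed number of moments thus rises from $2,4,8$ to the optimal values $9,20,35$.

Theorems 1(a) and 2(a) assume no regularity of $\mu$. I know [Ma, Mi] only from their titles and abstracts, so I claim no priority for cases of Theorem 2 in which $p$ is an integer and the spectrum is regular. For an individual irregular spectrum lying between the two conditions I give no new test. By (iii), such a test cannot be an integrability condition.

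### Method and standard tools

The starting point is an idea of Mischaikow and Wanner [MW], who build on work of Dunnage. Zeros missed by a sampling grid force a *double crossover* on a dyadic interval. Its probability has order $\epsilon^3/\sqrt{\det\Sigma}$, where $\Sigma$ is the covariance matrix of three nearby values and $\epsilon^2$ is its least eigenvalue. They sum over scales to optimise sampling. We extend the crossover to higher order, and make the determinant estimate non-asymptotic and valid at several places and scales at once.

We write $\lesssim$ for inequality up to a constant that may depend on $\mu$ and $p$. The norm $\|\cdot\|$ is that of $L^2(\mathbb P)$, and $\operatorname{sd}(\cdot\mid\cdot)$ is conditional standard deviation. We use the following known facts.

* **(F1)** Rice's formula: $\mathbb EN=\pi^{-1}(\int\lambda^2d\mu/\mu(\mathbb R))^{1/2}$, finite or not [K].
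* **(F2)** Dudley's bound: if $Y$ is centred stationary Gaussian with variance $\sigma^2$ and spectrum in $[-L,L]$, then $\mathbb E\sup_I|Y^{(a)}|\le C\sigma L^a\sqrt{\log(2+L|I|)}$ for every interval $I$.
* **(F3)** A continuous seminorm $R$ of a centred Gaussian element of a separable Banach space satisfies $\mathbb ER^k\le C_k(\mathbb ER)^k$.
* **(F4)** Let $Y$ be a centred $C^1$ Gaussian process whose values at any $k$ distinct points are nondegenerate, with $M$ zeros in $[0,1]$. The Kac–Rice formula [AW, Theorem 3.2] and Hölder's inequality bound the factorial moment:
$$\mathbb E(M)_k\le C_k\int_{[0,1]^k}\frac{\prod_a\operatorname{sd}(Y'(t_a)\mid Y(t_1),\dots,Y(t_k))}{\sqrt{\det\operatorname{Cov}(Y(t_1),\dots,Y(t_k))}}\,dt.$$
* **(F5)** The Turán–Nazarov inequality [N]: if $P(\lambda)=\sum_{a=1}^kc_ae^{i\lambda t_a}$ with $t_a$ real, and $E$ is a subset of positive measure of an interval $I$, then $\sup_I|P|\le(C|I|/|E|)^{k-1}\sup_E|P|$.

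If $\mu$ has finite support, then $X$ is a nonzero solution of a fixed linear differential equation, so $N$ is bounded. We assume from now on that the support is infinite.

## 2. Crossovers and their probabilities

The first lemma refines the use of Rolle's theorem in [NW, A].

**Lemma 4.** Let $x_0<\dots<x_{r+1}$ be zeros of $F\in C^r(J)$, where $J=[x_0,x_{r+1}]$. For every affine function $\ell$,
$$\sup_J|F|\le(2r+4)|J|^r\sup_J|F^{(r)}-\ell|.$$

*Proof.* Put $\delta=\sup_J|F^{(r)}-\ell|$, and choose a polynomial $P$ with $P^{(r)}=\ell$. Then $r!\,P[x_0,\dots,x_r]$ is the value of $\ell$ at the mean of $x_0,\dots,x_r$. Since $F[x_0,\dots,x_r]=0$, the mean value theorem for divided differences, applied to $F-P$, bounds this value by $\delta$ in modulus.

The same holds at the mean of $x_1,\dots,x_{r+1}$. The two means are $|J|/(r+1)$ apart. Hence $|\ell|\le(2r+3)\delta$ and $|F^{(r)}|\le(2r+4)\delta$ on $J$. Each of $F,\dots,F^{(r-1)}$ has a zero in $J$, so $r$ integrations finish the proof. ∎

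**Lemma 5.** Let $X$ be a centred Gaussian element of $C^r(I)$, with $I$ a compact interval. Let $R_1,\dots,R_k$ be continuous seminorms with $\mathbb ER_a(X)\le\epsilon_a$, where $\epsilon_a>0$. If $\Sigma=\operatorname{Cov}(X(t_1),\dots,X(t_k))$ is invertible, then
$$\mathbb P\big(|X(t_a)|\le R_a(X)\text{ for all }a\big)\le C_k\frac{\epsilon_1\cdots\epsilon_k}{\sqrt{\det\Sigma}}.$$

*Proof.* Put $R=\sum_aR_a/\epsilon_a$ and $\xi=\Sigma^{-1/2}(X(t_a))_a$. Gaussian regression gives $X=\sum_a\xi_ag_a+Z$, with $g_a$ deterministic and $Z$ independent of $\xi$. By Jensen's inequality, $\mathbb ER(Z)\le k$ and $R(g_a)\,\mathbb E|\xi_a|\le k$.

Condition on $Z$. If the event occurs and $n-1\le|\xi|<n$, then $\Sigma^{1/2}\xi$ lies in a box with sides $2\epsilon_a(R(Z)+C_kn)$. The conditional probability of the event is therefore at most
$$\frac{2^k\epsilon_1\cdots\epsilon_k}{\sqrt{\det\Sigma}}\sum_{n\ge1}e^{-(n-1)^2/2}(R(Z)+C_kn)^k.$$
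Take expectations and use (F3). ∎

Write $\Delta(t_1,\dots,t_k)=\prod_{a<b}|t_a-t_b|$. For each $k$ there is $T>0$ such that
$$\det\operatorname{Cov}(X(t_1),\dots,X(t_k))\gtrsim\Delta(t_1,\dots,t_k)^2\quad\text{on }[0,T]^k.\tag{1}$$
This requires no smoothness of $X$. Restrict $\mu$ to an interval $(-L,L)$ containing at least $k$ points of its support, and let $Y$ be the resulting smooth process. The covariance matrix for $X$ dominates that for $Y$. As in [C1], the determinant for $Y$ equals $\Delta^2$ times the covariance determinant of $Y[t_1],\dots,Y[t_1,\dots,t_k]$. As the points tend to $0$, this vector converges in $L^2$ to $(Y^{(a)}(0)/a!)_{a<k}$. The limit is nondegenerate, since no nonzero polynomial of degree less than $k$ vanishes on the spectrum of $Y$.

## 3. Proof of Theorem 1(a)

### Reduction to two scales

Choose $T\le1$ so that (1) holds for all $k\le m+1$. Let $r\ge1$ be the integer with $r<s\le r+1$, and put $\eta=(s-r)/2$.

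Write $X=\sum_{i\ge0}X_i$, where $X_0$ has spectrum in $[-1,1]$ and $X_i$ has spectrum in $\{2^{i-1}<|\lambda|\le2^i\}$. Let $\sigma_i^2$ be the variance of $X_i$. The hypothesis says that $c_i=2^{is}(1+i)^\theta\sigma_i$ is square summable. Hence so is
$$d_j=\sum_ic_i2^{-\eta|i-j|}.$$
By (F2), the series $\sum X_i$ converges in $C^r[-1,2]$. For $j\ge1$ and $t\in[0,T]$, define the seminorm
$$R_{j,t}(F)=(2r+4)2^{(1-j)r}\inf_{\ell\text{ affine}}\ \sup_{|x-t|\le2^{1-j}}|F^{(r)}(x)-\ell(x)|.$$
For $i\le j$, Taylor's formula and (F2) give $\mathbb ER_{j,t}(X_i)\lesssim\sigma_i2^{(i-j)(r+2)}$. For $i>j$, the choice $\ell=0$ gives $\mathbb ER_{j,t}(X_i)\lesssim\sigma_i2^{(i-j)r}\sqrt{1+i-j}$. Summing over $i$,
$$\mathbb ER_{j,t}(X)\lesssim\epsilon_j:=2^{-js}(1+j)^{-\theta}d_j.$$
Since $d_j\le2^{\eta|i-j|}d_i$ and $s-1\ge2\eta$, we also have
$$2^j\epsilon_j\le2^{-\eta(j-i)}\,2^i\epsilon_i\qquad(i\le j).\tag{2}$$

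Put
$$E_j=\{t\in[0,T]:|X(t)|\le R_{j,t}(X)\},\qquad D_j=2^j|E_j|.$$
By Lemma 5 and (1), for $k\le m+1$,
$$\mathbb P(t_1\in E_{j_1},\dots,t_k\in E_{j_k})\lesssim\frac{\epsilon_{j_1}\cdots\epsilon_{j_k}}{\Delta(t_1,\dots,t_k)}.\tag{3}$$

Split any finite set of zeros in $[0,T]$ into consecutive blocks of $r+2$, with at most $r+1$ left over. The blocks span disjoint intervals. By Lemma 4, a span of length in $(2^{-j},2^{1-j}]$ lies inside $E_j$, so there are at most $D_j$ such spans. Thus $X$ has at most $(r+2)(1+\sum_jD_j)$ zeros in $[0,T]$.

Next,
$$\Big(\sum_jD_j\Big)^p\lesssim\sum_{i\le j}(1+j-i)^{2p}\min(D_i,D_j)^p.\tag{4}$$
It suffices to check this for finite sums. If $D_i$ is the largest term, then $D_j=\min(D_i,D_j)$ for all $j$, and $\sum_jD_j\lesssim\max_j(1+|i-j|)^2D_j$.

Fix $i\le j$ and write $D=\min(D_i,D_j)$, $h=2^{-i}$ and $\epsilon=\epsilon_i$. By (3),
$$\mathbb E[D^p;D<1]\le\mathbb ED_j\lesssim2^{-(s-1)j},$$
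and these terms have a finite sum in (4). We shall prove that
$$\mathbb E[D^p;D\ge1]\lesssim2^j\epsilon_j\,h^{1-p}\epsilon^{q-1}(1+i)^{\theta q}.\tag{5}$$
By (2) and $sq=p$, the right side is at most $2^{-\eta(j-i)}d_i^q$. Since $q\ge2$, we have $\sum d_i^q<\infty$. So (4) and (5) prove the theorem.

### Proof of (5) when $m\ge3$

Let $g(t)$ be the least distance between two of $t_0,\dots,t_m$. Choosing the points one at a time shows that the tuples in $E_j\times E_i^m$ with $g\ge Dh/(4m)$ have measure at least $D2^{-j}(Dh/2)^m$. Since $p\ge p_m\ge m+1$, on the event $D\ge1$ we get
$$D^p\lesssim2^jh^{1-p}\int_{E_j\times E_i^m}g(t)^{p-m-1}\,\mathbf 1\{g(t)\ge h/(4m)\}\,dt.\tag{6}$$

Consider the region $\gamma\le g<2\gamma$, with $\gamma$ dyadic. By symmetry in $t_1,\dots,t_m$, we may assume that $t_m$ is within $2\gamma$ of another point. Applying (3) with and without $t_m$ gives
$$\mathbb P(t\in E_j\times E_i^m)\lesssim\frac{\epsilon_j\epsilon^{m-1}}{\Delta(t_0,\dots,t_{m-1})}\min(1,\epsilon\gamma^{-m}).$$
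Integration in $t_m$ contributes $O(\gamma)$.

Order the other $m$ points and write their consecutive gaps as $\gamma y_1,\dots,\gamma y_{m-1}$, with $y_a\ge1$. As $m\ge3$,
$$\gamma^{-m(m-1)/2}\Delta\ge\Big(\sum_ay_a\Big)\prod_ay_a\ge\prod_ay_a^{1+1/(m-1)}.$$
The integral of $1/\Delta$ over these points is therefore $O(\gamma^{m-p_m})$. So the expectation of the integral in (6) is at most a constant times
$$\epsilon_j\epsilon^{m-1}\sum_{\substack{\gamma\text{ dyadic}\\h/(8m)\le\gamma\le1}}\gamma^{p-p_m}\min(1,\epsilon\gamma^{-m}).$$
If $0<p-p_m<m$, the sum is $O(\epsilon^{(p-p_m)/m})$. If $p=p_m$, it is $O(1+i)$, and $\theta q=1$. This proves (5).

### Proof of (5) when $m=2$

Here $\kappa=p-2\in(0,2)$, $q=2+\kappa/2$ and $\theta=0$. Put $\nu=\min(1,\kappa)$. We have
$$D^p\le2^jh^{1-p}|E_j|\,|E_i|^{1+\kappa}.$$
Fix $t_0,t_1$ at distance $y>0$, and let $B=\{t_0\in E_j,\ t_1\in E_i\}$. By (3), $\mathbb P(B)\lesssim Q:=\epsilon_j\epsilon/y$.

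For dyadic $z$, let $V_z$ be the measure of the set of $t\in E_i$ whose distance from $\{t_0,t_1\}$ lies in $[z,2z)$. Applying (3) to $(t_0,t_1)$, to $(t_0,t)$ and to $(t_0,t_1,t)$ gives
$$\mathbb E[\mathbf 1_BV_z]\lesssim Qz\,\phi(z,y),\qquad\phi(z,y)=\min\Big(1,\frac yz,\frac{\epsilon}{z\max(z,y)}\Big).$$
By Hölder's inequality, $\mathbb E[\mathbf 1_BV_z^\nu]\lesssim Q(z\phi)^\nu$.

Moreover $|E_i|^\kappa\lesssim\sum_zz^{\kappa-\nu}V_z^\nu$. For $\kappa\le1$ this is subadditivity. For $\kappa>1$ it holds because half of $E_i$ lies at distance at least $|E_i|/8$ from $\{t_0,t_1\}$. Integrating over $t_0,t_1$, we obtain
$$\mathbb E\big[|E_j||E_i|^{1+\kappa}\big]\lesssim\epsilon_j\epsilon\sum_zz^\kappa\int_0^\infty\phi(z,y)^\nu\frac{dy}y.$$
The inner integral is at most a constant times $(1+|\log(z^2/\epsilon)|)\min(1,\epsilon/z^2)^\nu$. Since $0<\kappa<2\nu$, the sum is $O(\epsilon^{\kappa/2})$. This proves (5), and with it Theorem 1(a). ∎

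## 4. Proof of Theorem 1(b)

A small fast wave creates many zeros wherever the rest of the process is nearly flat. We first estimate how often that happens.

**Lemma 6.** Let $Y$ be a centred stationary Gaussian process whose spectrum is compact and infinite, and let $m\ge2$. There is $c>0$ such that, for all small $\sigma$ and all $\ell\in[\sigma^{1/(m-1)},(\sigma/4)^{1/m}]$,
$$\mathbb P\big(|Y|<\sigma\text{ on some interval of length }\ell\text{ in }[0,1]\big)\ge c\,\sigma^m\ell^{-p_m}.$$

*Proof.* Condition on $(Y^{(a)}(t))_{a<m}=z\in[-1,1]^m$. Then $Y^{(m)}(t)$ is normal with bounded mean and fixed positive variance, so it lies in $[2,3]$ with probability bounded below. The conditional expectation of $\sup_{|x-t|\le1}|Y^{(m+1)}(x)|$ is bounded. By Markov's inequality there is $T\le1/2$ such that the event
$$A=\{1\le Y^{(m)}\le4\text{ on }[0,2T]\}$$
has conditional probability bounded below, uniformly in $z$ and $t\in[0,T]$.

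Take $\sigma$ so small that $\ell\le T$. For $t\in\ell\mathbb Z\cap[0,T]$ put
$$A_t=A\cap\{\sigma\ell^{-a}/20\le Y^{(a)}(t)\le\sigma\ell^{-a}/10\text{ for }0\le a<m\}.$$
Since $\sigma\ell^{1-m}\le1$, we have $\mathbb P(A_t)\ge c\sigma^m\ell^{-m(m-1)/2}$. On $A_t$, Taylor's formula gives $|Y|\le e\sigma/10+2\ell^m<\sigma$ on $[t,t+\ell]$.

There are at least $T/\ell$ events $A_t$, so it remains to show that they have bounded overlap. If more than $(m-1)M$ of them occur, choose $m$ of the corresponding points, pairwise at least $M\ell$ apart. Their divided difference gives a point $\zeta$ in their convex hull with
$$|Y^{(m-1)}(\zeta)|\le m!\,(\sigma/10)(M\ell)^{1-m}.$$
But $Y^{(m-1)}$ is increasing on $[0,2T]$, so $Y^{(m-1)}(\zeta)\ge\sigma\ell^{1-m}/20$. Hence $M\le2\,m!$. ∎

Fix such a process $Y$ and a number $K\ge1$. Add to $Y$ the independent wave
$$\sigma(\xi\cos Lt+\xi'\sin Lt),\qquad\sigma^2=K/W_p(L),$$
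where $\xi,\xi'$ are independent standard normal variables. Let $N^*$ be the supremum, over finite grids in $[0,1]$, of the number of strict sign changes of the sum. If $\xi^2+\xi'^2\ge1$ and the event of Lemma 6 occurs, then $N^*\ge L\ell/\pi-2$. Therefore
$$\mathbb P\big(N^*\ge L\ell/(2\pi)\big)\ge c\,\sigma^m\ell^{-p_m}\tag{7}$$
whenever $\ell$ is in the range of Lemma 6 and $L\ell\ge4\pi$.

If $p>p_m$, take $\ell=(\sigma/4)^{1/m}$. Then $L\ell\to\infty$ as $L\to\infty$, because $s<p_{m+1}/m\le m$. So (7) gives $\mathbb E(N^*)^p\ge cL^p\sigma^q$.

If $p=p_m$, then $m\ge3$ and $s=p_m/m<m-1$. So $L\ell\to\infty$ throughout the range of Lemma 6. Integrating the tail bound (7) gives
$$\mathbb E(N^*)^p\ge cL^p\sigma^m\int\frac{d\ell}\ell\ge c'L^p\sigma^m\log L.$$
In both cases,
$$\mathbb E(N^*)^p\ge c(Y)K^{q/2}\qquad\text{for all }L\ge L_0(Y,K).\tag{8}$$

Now let $Y_0$ have spectral density $\mathbf 1_{[-1,1]}$, and put $\delta_0=1$. Given $Y_{n-1}$, choose $K$ with $c(Y_{n-1})K^{q/2}>n$. By the hypothesis on $w$, we can choose $L_n\ge L_0(Y_{n-1},K)$ so that $\sigma_n^2=K/W_p(L_n)$ satisfies
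$$\sigma_n^2w(L_n)\le2^{-n},\qquad\sigma_n\le2^{-n}\min_{a<n}\delta_a.$$
Let $Y_n$ be $Y_{n-1}$ plus this wave. By (8), on some finite grid the number of strict sign changes of $Y_n$ has $p$th moment greater than $n$. By Fatou's lemma there is $\delta_n>0$ such that this remains true after adding any centred stationary Gaussian process of variance at most $\delta_n^2$.

Since $\sum\sigma_n<\infty$, the processes $Y_n$ converge uniformly, almost surely, to a continuous stationary Gaussian process $X$. It has $\int w\,d\mu<\infty$. Also $\operatorname{Var}(X-Y_n)\le\delta_n^2$, so $\mathbb EN^p>n$ for every $n$. ∎

## 5. Proof of Theorem 2(a)

We show that a zero with small slope is accompanied, on average, by further zeros at many scales.

Assume $\mathbb EN^p<\infty$. By (F1), $X$ has a mean-square derivative $X'$. We may assume that $\mu$ has unbounded support and, after scaling, that $\|X(0)\|=\|X'(0)\|=1$. Put
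$$\alpha(t)=\operatorname{sd}(X(t)\mid X(0),X'(0)),\qquad\beta(t)=\operatorname{sd}(X'(t)\mid X(0),X'(0),X(t)),$$
$$I(v)=\int_0^1\frac{\beta(t)}{\alpha(t)}\exp\Big(-\frac{v^2t^2}{2\alpha(t)^2}\Big)dt,$$
where the integrand is taken to be $0$ if $\alpha\beta=0$.

**Step 1: we have**
$$\int_0^1v\,I(v)^{p-1}dv<\infty.\tag{9}$$
Let $Y$ be any continuous, mean-square differentiable Gaussian process, not necessarily centred. Its number of zeros in $[0,1]$ is at least $\delta^{-1}\int_0^{1-\delta}\mathbf 1\{Y(t)Y(t+\delta)<0\}\,dt$. Let $\delta\to0$. By Fatou's lemma, the expected number of zeros is at least
$$\int p_{Y(t)}(0)\,\mathbb E\big[|Y'(t)|\,\big|\,Y(t)=0\big]dt\ge\sqrt{2/\pi}\int p_{Y(t)}(0)\operatorname{sd}(Y'(t)\mid Y(t))\,dt.\tag{10}$$
Here $p_{Y(t)}$ is the density of $Y(t)$, and we integrate over those $t\in[0,1]$ for which $(Y(t),Y'(t))$ is nondegenerate.

Let $h=1/n$. The variables $U=(X(0)+X(h))/2$ and $V=(X(h)-X(0))/h$ are independent, and $X(0)X(h)<0$ exactly when $|U|<h|V|/2$. Writing $N[a,b]$ for the number of zeros in $[a,b]$,
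$$N[0,2]^p\ge\sum_{i=0}^{n-1}\mathbf 1\{X(ih)X((i+1)h)<0\}\,N[ih,ih+1]^{p-1}.$$
Stationarity and Jensen's inequality give
$$\mathbb EN[0,2]^p\ge\iint_{|y|<|v|/2}p_U(hy)\,p_V(v)\big(\mathbb E[N\mid U=hy,V=v]\big)^{p-1}dy\,dv.$$
As $h\to0$, the conditional law of $(X(t),X'(t))$ converges to its law given $X(0)=0$ and $X'(0)=v$. Under that law the mean of $X(t)$ has modulus $|v\Gamma'(t)|\le|v|t$. By (10) and Fatou's lemma, the conditional expectation of $N$ has lower limit at least $I(v)/\pi$. One more application of Fatou's lemma gives (9).

**Step 2: conditional variances.** Put
$$H_j^2=\int_{|\lambda|>100\cdot2^j}\lambda^2d\mu\in(0,1].$$
We claim that for large $j$, on at least a quarter of the interval $[2^{-j},2^{1-j}]$,
$$\alpha(t)\ge tH_j/18,\qquad\beta(t)\ge H_j/8.\tag{11}$$
Let $\rho(t)=H_j^{-2}\int_{|\lambda|>100\cdot2^j}\lambda^2\cos(\lambda t)\,d\mu$. By Jensen's inequality, the average of $\rho^2$ over the interval is at most $1/2+1/200$. Hence $|\rho(t)|\le0.9$ on at least a quarter of it. For such $t$, consider
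$$Z=aX'(t)+bX'(0)+c\,\frac{X(t)-X(0)}t+dX(0),\qquad S=|a|+|b|.$$
For large $j$, both $X'(t)$ and the difference quotient are within $1/4$ of $X'(0)$ in $L^2$. Since $X(0)$ and $X'(0)$ are orthonormal,
$$\max(|a+b+c|,|d|)\le\|Z\|+(|a|+|c|)/4.$$
It follows that $|c|,|d|\le2(\|Z\|+S)$.

Now restrict the spectral integral for $\|Z\|^2$ to $|\lambda|>100\cdot2^j$. There the first two terms of $Z$ together have norm $H_j(a^2+b^2+2ab\rho(t))^{1/2}\ge H_jS/5$. The last two have norm at most $H_j(2|c|+|d|)/100$. Thus
$$\|Z\|\ge H_j\big(S/5-0.06(\|Z\|+S)\big).$$
This gives $H_jS\le8\|Z\|$, and then $H_j|c|\le18\|Z\|$. The choice $a=1$ proves the bound on $\beta$. The choice $a=0$, $c=1$ proves the bound on $\alpha$.

In the other direction, for all $t\in[2^{-j},2^{1-j}]$,
$$\alpha(t)^2\le\int|e^{i\lambda t}-1-i\lambda t|^2d\mu\lesssim t^2\Big(4^{-j}+\sum_{l=0}^j4^{l-j}H_l^2\Big).\tag{12}$$

**Step 3: counting scales.** Call $j$ a *record* if $2^{j/2}H_j\ge2^{l/2}H_l$ for all $0\le l\le j$. At a record, (12) gives $\alpha(t)\lesssim tH_j$. By (11), each large record $j$ then contributes at least a fixed positive amount to $I(v)$, for every $v\in(0,H_j]$.

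Call $J$ *slow* if $H_J\ge2^{-J/4}$. The running maximum of $2^{j/2}H_j$ starts at $H_0\le1$. It increases only at records, each time by a factor of at most $\sqrt2$. So if $J$ is slow, there are at least $J/2$ records $j\le J$. Hence there is $J_0$ such that $I(v)\gtrsim J$ whenever $J\ge J_0$ is slow and $0<v\le H_J$. Consequently
$$\sum_{J\ge J_0\text{ slow}}J^{p-2}\,\mathbf 1\{v\le H_J\}\lesssim I(v)^{p-1}.$$
Multiply by $v$ and integrate. By (9), the sum of $J^{p-2}H_J^2$ over slow $J$ is finite. The sum over the other $J$ is finite by definition. By Tonelli's theorem, $\sum_JJ^{p-2}H_J^2<\infty$ is equivalent to $(G_p)$. ∎

## 6. Proof of Theorem 2(b)

As in [MW], we separate the zeros seen by a grid from those it misses.

Rescale so that $\Gamma(0)=1$ and $\lambda^3f(\lambda)$ is nonincreasing on $[1/2,\infty)$. The numbers $a_l^2=8^lf(2^l)$, $l\ge0$, are nonincreasing. If $a_0=0$, then $\mu$ has compact support and Theorem 1(a) applies. So assume $a_0>0$, and put
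$$b_j^2=\sum_{l\ge0}a_l^2\min(1,4^{l-j}).$$
Condition $(G_p)$ gives $\sum l^{p-1}a_l^2<\infty$, and hence
$$\sum_{j\ge1}j^{p-2}b_j^2<\infty.\tag{13}$$
Fix an integer $k>2p$. All constants below are independent of the parameter $n\ge1$.

**Step 1: sampling.** Let $h=\pi2^{-n}$, and let $N_n$ count the sign changes of $X$ on $h\mathbb Z\cap[0,\pi]$. Then
$$\mathbb EN_n=h^{-1}\arccos\Gamma(h)\ge h^{-1}\|X(h)-X(0)\|,$$
while $\mathbb EN[0,\pi]=\|X'(0)\|$ by (F1). Therefore
$$\mathbb E(N[0,\pi]-N_n)\lesssim\int\Big(\lambda^2-\frac{2(1-\cos\lambda h)}{h^2}\Big)d\mu\lesssim b_n^2.\tag{14}$$

Let $\mu_n$ be the image of $\mu$ under reduction modulo $2^{n+1}$ into $[-2^n,2^n]$. The smooth process $Y$ with spectral measure $\mu_n$ has the same law as $X$ on $h\mathbb Z$. So we can bound $N_n$ by counting zeros of $Y$.

We have $\mu_n\ge\mu$ on $(-2^n,2^n)$. Also $\mu(|\lambda|>2^l)\lesssim4^{-l}a_l^2$, by monotonicity. Hence, for nondecreasing $G\ge0$,
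$$\int G(|\lambda|)\,d\mu_n\lesssim\sum_{l=0}^n4^{-l}a_l^2\,G(2^{l+1}).\tag{15}$$

**Step 2: lower bounds for variances.** We use (F5); for an earlier use of it to bound Gaussian covariances from below, see [LP]. Let $P(\lambda)=\sum c_ae^{i\lambda t_a}$ have at most $k$ terms, with real coefficients. Apply (F5) with $E$ the part of $[L/2,L]$ on which $|P|^2$ is at most twice its average. This gives
$$|P(L\xi)|^2\lesssim(1+|\xi|)^{2k-2}\,\frac1L\int_{L/2}^L|P|^2.$$
If $g$ is supported in $[-2,2]$ and has bounded $C^{k+1}$ norm, Fourier inversion then gives
$$\Big|\sum_ac_ag(L(t_a-y))\Big|^2\lesssim\frac1L\int_{L/2}^L|P|^2.$$
Since $f\ge8^{-l}a_l^2$ on $[2^{l-1},2^l]$, for any such functions $g_l$ and any $y$ we obtain
$$\Big\|\sum_ac_aY(t_a)\Big\|^2\gtrsim\sum_{l=0}^n4^{-l}a_l^2\Big|\sum_ac_ag_l(2^l(t_a-y))\Big|^2.\tag{16}$$

Fix a smooth $\psi$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Let $S\subset[0,1]$ with $1\le|S|<k$, and put $v_S(t)=\operatorname{sd}(Y(t)\mid Y(x),x\in S)$. In (16), take $y=t$ and
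$$g_l(z)=\psi(z)\prod_{x\in S:\ 2^l|x-t|\le2}\big(z-2^l(x-t)\big).$$
The terms belonging to $S$ vanish, so
$$v_S(t)^2\gtrsim\sum_{l=0}^n4^{-l}a_l^2\min\big(1,2^l\operatorname{dist}(t,S)\big)^{2|S|}.\tag{17}$$
In particular, $Y$ satisfies the hypothesis of (F4).

**Step 3: the cost of one more zero.** Put
$$K_S(t)=\frac{\operatorname{sd}(Y'(t)\mid Y(x),\,x\in S\cup\{t\})}{v_S(t)}.$$
We claim that
$$\int_{\{t\in[0,1]:\ \operatorname{dist}(t,S)>2^{-j}\}}K_S(t)\,dt\lesssim j+\sqrt{jn}.\tag{18}$$
For $x\in S$ and $1\le i\le j$, let $J$ be the interval of points $t\in[0,1]$ that lie on a given side of $x$, have $x$ as a nearest point of $S$, and satisfy $2^{-i}<|t-x|\le2^{1-i}$. These intervals cover the domain in (18). Put
$$\omega^2=\sum_{l=0}^n4^{-l}a_l^2\min(1,2^{l-i})^{2k},\qquad A^2=\sum_{i<l\le n}a_l^2.$$
Let $u$ be the distance from $i$ to the set $\{0\}\cup\{-\log_2|x'-x|:x'\in S\setminus\{x\}\}$. We first show that on $J$,
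$$v_S\gtrsim\omega,\qquad v_S^2\gtrsim4^{-i}A^2\min\big(1,(1+u)/n\big).\tag{19}$$

The first bound follows from (17). The second is trivial if $i\ge n$. If $i<n$ and $u<4$, it follows from $\omega^2\ge4^{-i}a_i^2\ge4^{-i}A^2/n$.

Otherwise, apply (16) to $Y(t)+\sum_{x'\in S}c_{x'}Y(x')$, with $y=x$ and $g_l(z)=z\psi(z)$. The right side becomes $\sum_la_l^2\Lambda_l^2$, where
$$\Lambda_l=(t-x)\psi(2^l(t-x))+\sum_{x'\in S}c_{x'}(x'-x)\psi(2^l(x'-x)).$$
By the definition of $u$, the sum over $x'$ has a constant value $B$ for $i-u+1\le l\le i+u$. Hence $\Lambda_l=B+t-x$ on the window $[i-u+1,i-1]$, and $\Lambda_l=B$ on the window $[i+1,\min(i+u,n)]$. On one of the two windows, $|\Lambda_l|\ge2^{-i-1}$. Since $a_l$ is nonincreasing, the sum of $a_l^2$ over either window is at least $\frac12\min(1,u/n)A^2$. This proves (19).

Regard $\gamma(t)=Y(t)-\mathbb E[Y(t)\mid Y(x'),x'\in S]$ as a curve in $L^2(\mathbb P)$. Then $v_S=\|\gamma\|$ and $K_S=\|\gamma\wedge\gamma'\|/\|\gamma\|^2$, where $\|\gamma\wedge\gamma'\|$ is the area spanned by the two vectors.

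Take the part of $Y$ with frequencies $|\lambda|\le2^{i+1}$, form its Taylor polynomial of degree $k-1$ at a point of $J$, and project orthogonally to the variables $Y(x')$, $x'\in S$. By (15), the resulting polynomial curve $P$ satisfies
$$\|\gamma-P\|\lesssim\omega,\qquad\|\gamma'-P'\|\lesssim2^i\omega+A\qquad\text{on }J.$$
Let $Q=P+\omega\xi$, where $\xi$ is an independent standard normal variable. Then $\|Q\|\lesssim\|\gamma\|$ by (19), and $\|Q\wedge Q'\|^2=\|P\wedge P'\|^2+\omega^2\|P'\|^2$. Thus
$$K_S\le\frac{\|P\wedge P'\|+\|\gamma-P\|\|P'\|}{\|\gamma\|^2}+\frac{\|\gamma'-P'\|}{\|\gamma\|}\lesssim\frac{\|Q\wedge Q'\|}{\|Q\|^2}+\frac{2^i\omega+A}{v_S}.$$
By the Kac–Rice formula, the first term on the right integrates to $\pi$ times the expected number of zeros of the random polynomial $Q$ in $J$. This is at most $\pi k$. Using (19) and $|J|\le2^{-i}$ for the second term, we get
$$\int_JK_S\lesssim1+\sqrt{n/(1+u)}.$$
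For fixed $x$, the number $u$ is the distance from $i$ to a set of at most $k$ points. So $\sum_{i\le j}(1+u)^{-1/2}\lesssim\sqrt j$, which proves (18).

**Step 4: conclusion.** Let $M$ be the number of zeros of $Y$ in $[0,1]$, and apply (F4). By symmetry we may assume that $t_1,t_2$ are a closest pair, with $2^{-j}<|t_1-t_2|\le2^{1-j}$. Factor the determinant into successive conditional variances. Conditioning on fewer variables increases variance, so the integrand is at most
$$\frac{\prod_{a=1}^2\operatorname{sd}(Y'(t_a)\mid Y(t_1),Y(t_2))}{v_{\{t_1\}}(t_2)}\prod_{a=3}^kK_{\{t_1,\dots,t_{a-1}\}}(t_a).$$
By (17), the denominator is $\gtrsim2^{-j}$. Subtracting the difference quotient from each derivative bounds the numerator by a constant times $\int\lambda^2\min(1,4^{-j}\lambda^2)\,d\mu_n$. By (15), this is $O(b_j^2)$ for $j\le n$ and $O(4^{n-j}b_n^2)$ for $j>n$.

Integrate over $t_k,\dots,t_3$ using (18), and then over $t_2,t_1$. The terms with $j>n$ are dominated by the term $j=n$, and we obtain
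$$\mathbb E(M)_k\lesssim\sum_{j=1}^nb_j^2\,(jn)^{k/2-1}.$$
For $n\ge8k$ we have $\mathbb P(N_n>n)\le4\,\mathbb P(M>n/4)\lesssim n^{-k}\,\mathbb E(M)_k$. Together with (14), this gives
$$\mathbb P(N[0,\pi]>2n)\lesssim\frac{b_n^2}n+n^{-k/2-1}\sum_{j=1}^nb_j^2\,j^{k/2-1}.$$
Multiply by $n^{p-1}$ and sum over $n$. Since $k>2p$, the result is $O(\sum_jj^{p-2}b_j^2)$, which is finite by (13). Hence $\mathbb EN^p<\infty$. ∎
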